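\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\textbf{Cycle symmetry, separation of variables, and fluctuation theorems for diffusion processes on manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge, Jia and Jiang proved that the time a diffusion on the circle needs to form a cycle is independent of the direction of that cycle. We extend this cycle symmetry to elliptic diffusions on compact manifolds of any dimension fibred over the circle, under a condition that is both necessary and sufficient. The symmetry holds under every driving force depending on the angle if and only if the angle has a scale function and certain semigroups acting on the fibre commute on the constants. On surfaces we classify the diffusions that have the symmetry for cycles of all winding numbers: either the angle is itself a diffusion, or the generator has Liouville form. For Brownian motion on a surface, the symmetry of single cycles already characterizes Liouville metrics. The transient and integral fluctuation theorems follow in all dimensions under the same condition.
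\end{abstract}

\section{Introduction}
Enzymes and molecular motors are often described by a Markov process that winds around a circle, each turn being one cycle of operation. The winding coordinate is seldom the only degree of freedom. One would therefore like to know which exact laws of the one-dimensional theory survive when the others are included.

One of these laws is the cycle symmetry. Let $T$ be the first time at which the process has made a full turn, and let $\xi=\pm1$ be the direction of the turn. The law says that for some constant $\gamma$ and every starting point $x$,
\begin{equation}\label{intro}
P_x(T\leq u,\ \xi=1)=e^{\gamma}P_x(T\leq u,\ \xi=-1),\qquad\forall u\geq0.
\end{equation}
For nearest-neighbor walks it goes back to Samuels \cite{Sa} and Dubins \cite{Du}, and for Brownian motion with constant drift to Kendall \cite{Ke} and Pitman and Yor \cite{PY}. Jia, Jiang and Qian \cite{JJQ} obtained a version for general Markov chains. Ge, Jia and Jiang \cite[Theorem 3.4]{GJJ} proved \eqref{intro} for diffusions on the circle with arbitrary continuous drift, and derived fluctuation theorems (FTs) from it. Recently Busiello, Liang and Pigolotti \cite{BLP} found a related symmetry for first-passage times around a cycle of prescribed states, leaving open the case of states with unresolved internal degrees of freedom.

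The cycle arguments in \cite{JJQ,GJJ,BLP} rely on returns to a single state, and an elliptic diffusion in dimension two or more does not hit points. Additional degrees of freedom are indeed known to break the symmetry of cycle times and transition-path times in models and experiments \cite{VMR,Gl}. Positive results in higher dimensions concern balls and radial drifts \cite{PY,KR,Jo}, and converse results concern small geodesic balls \cite{KO,Hu}. We know of no earlier criterion for the cycle symmetry of multidimensional diffusions.

In this paper we give such a criterion. Consider a diffusion on a compact manifold with an angle function $\theta$. If $r$ is the lifted angle and $y$ labels the orthogonal trajectories of its level sets, the generator takes the form
\[
L=\frac{1}{\rho(r,y)}\Big(\frac12\partial_r^2+\beta(r,y)\partial_r+A_r\Big),
\]
where $A_r$ acts on $y$ only. Put $Q_\lambda(r)=A_r-\lambda\rho(r,\cdot)$. As in \cite{GJJ}, we ask that \eqref{intro} hold whatever force $g(\theta)\nabla\theta$ drives the angle. We prove that this is the case if and only if $\beta$ does not depend on $y$ and, for every $\lambda>0$, the functions
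\[
e^{t_1Q_\lambda(r_1)}\cdots e^{t_nQ_\lambda(r_n)}1
\]
are unchanged by permutations of the factors and integer shifts of the $r_j$ (Theorem \ref{main}). The direction $\xi$ is then independent of $T$ and the local times of the angle jointly. It is jointly independent of these and of the final transversal position exactly when the differential operators $Q_\lambda(r)$ are periodic in $r$ and commute (Theorem \ref{full}). In dimension one all these conditions hold automatically.

On surfaces we obtain explicit classifications for a single generator, with no force to vary. The analogue of \eqref{intro} for $k$ full turns holds for infinitely many $k$ if and only if either the angle is itself a diffusion or
\[
L=\frac{L_1+L_2}{f_1(r)+f_2(y)},
\]
where $L_1$ acts on $r$ and $L_2$ on $y$ (Theorem \ref{surface}). For Brownian motion, \eqref{intro} alone holds if and only if the metric is a Liouville metric $(f_1(r)+f_2(y))(dr^2+dy^2)$ (Theorem \ref{BM}). Thus the unrestricted extension of \eqref{intro} is false, even for reversible diffusions. We do not know whether \eqref{intro} for a single generator implies our criterion in general; see Remark \ref{open}.

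Section 2 represents the cycle forming time by time-ordered products of the transversal semigroups. Section 3 contains the criterion, and Section 4 the classifications on surfaces. Section 5 treats the random walk representation and the FTs. The proof of a geometric lemma is postponed to Section 6.

\section{Time-ordered representation of the cycle forming time}
Let $M$ be a compact connected Riemannian manifold without boundary, and let $\theta:M\to S^1=\R/\Z$ be a smooth submersion with connected fibres. Let $X$ be the diffusion generated by $L=\frac12\Delta+b$, where $b$ is a smooth vector field. Every smooth elliptic diffusion generator has this form for a suitable metric.

Put $\Sigma=\theta^{-1}(0)$. Following the flow of $\nabla\theta/|\nabla\theta|^2$ for time $r$ from $y\in\Sigma$ defines a covering map from $\tilde M=\R\times\Sigma$ onto $M$, under which $\theta=r\bmod1$. The deck group is generated by $D(r,y)=(r+1,\psi(y))$, where $\psi$ is a diffeomorphism of $\Sigma$. The lines $y=\mathrm{const}$ are orthogonal to the leaves $\Sigma_c=\{c\}\times\Sigma$. Hence the lifted generator has no mixed derivatives:
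\begin{equation}\label{normal}
L=\rho^{-1}\big(\tfrac12\partial_r^2+\beta\partial_r+A_r\big),\qquad \rho=|\nabla\theta|^{-2},\qquad\nabla\theta=\rho^{-1}\partial_r.
\end{equation}
Here $\rho$ and $\beta$ are smooth $D$-invariant functions, and $A_r$ is an elliptic diffusion generator on $\Sigma$ that depends smoothly on $r$. We write $\rho_r=\rho(r,\cdot)$ and define the \emph{transversal operators}
\[
Q_\lambda(r)=A_r-\lambda\rho_r,\qquad\lambda\in\R.
\]
The lifted process is also denoted by $X$, with coordinates $X_t=(\Theta_t,Y_t)$.

\begin{definition}
For an integer $k\geq1$, let $T^{(k)}=\inf\{t:|\Theta_t-\Theta_0|=k\}$, and let $\xi^{(k)}$ be the sign of $\Theta_{T^{(k)}}-\Theta_0$. We say that $X$ has the \emph{cycle symmetry of order $k$} if there is a constant $\kappa>0$ such that
\[
P_x(T^{(k)}\leq u,\ \xi^{(k)}=1)=\kappa P_x(T^{(k)}\leq u,\ \xi^{(k)}=-1),\qquad\forall x\in\tilde M,\ u\geq0.
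\]
For $k=1$ we omit the order and the superscript. The \emph{angular occupation measure} is the measure $\ell$ on $S^1$ given by
\[
\ell(V)=\int_0^TV(\Theta_t)\,d\langle\Theta\rangle_t=\int_0^TV(\Theta_t)\rho(X_t)^{-1}dt.
\]
\end{definition}

Functions on $S^1$ are identified with functions of period 1. The density of $\ell$ is the local time of the angle. By ellipticity and periodicity, $T^{(k)}$ has finite mean and both signs have positive probability. An identity as above for all $x$ is equivalent to the same identity for all initial distributions.

\begin{definition}
We say that $\theta$ \emph{has a scale function} if $\beta$ depends only on $r$. The \emph{affinity} is then $\gamma=2\int_0^1\beta(r)dr$.
\end{definition}

\begin{lemma}\label{scale}
If, for some $k$, the probability $p=P_x(\xi^{(k)}=1)$ does not depend on $x$, then $\theta$ has a scale function.
\end{lemma}

\begin{proof}
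Put $\alpha=(1-p)/p$, and define $(a_n)_{n\in\Z}$ by $a_0=0$ and $a_{n+1}=\alpha a_n+1$. Then $a_n=pa_{n+1}+(1-p)a_{n-1}$. For $c\in\R$, let $h_c$ be the continuous function that equals $a_n$ on $\Sigma_{c+nk}$ and is $L$-harmonic between these leaves. By hypothesis, the harmonic function on the slab $|r-c-nk|<k$ with boundary values $a_{n\pm1}$ equals $a_n$ on the middle leaf, so it coincides with $h_c$. Thus $h_c$ is harmonic on all of $\tilde M$. Moreover $h_c\circ D^k=\alpha h_c+1$.

If $\alpha=1$, then $h_c-h_0$ is harmonic on the compact quotient $\tilde M/D^k$, hence constant. If $\alpha\neq1$, put $H_c=h_c+1/(\alpha-1)$. This function equals $\alpha^n/(\alpha-1)$ on $\Sigma_{c+nk}$, so it has no zero, and $H_c\circ D^k=\alpha H_c$. The ratio $q=H_c/H_0$ descends to the quotient and solves $Lq+\langle\nabla\log|H_0|,\nabla q\rangle=0$, hence is constant.

In both cases $h_0$ is constant on every leaf $\Sigma_c$. So $h_0=s(r)$ for a nonconstant function $s$ with $\frac12s''+\beta s'=0$. For fixed $y$ this is a linear equation for $s'$. Therefore $s'$ has no zero and $\beta=-s''/(2s')$.
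\end{proof}

For a smooth function $\beta$ of period 1, let $\bP^\beta_c$ be the law of the solution of $dB_s=\beta(B_s)ds+dW_s$ with $B_0=c$. Let $\tau$ be its exit time from $(c-1,c+1)$. For this process we write $\xi=B_\tau-c$ and $\ell(V)=\int_0^\tau V(B_s)ds$. The next lemma can also be read off from the quasi-time-reversal of \cite{GJJ}, which preserves $\ell$.

\begin{lemma}\label{circle}
Put $V_\beta=\frac12(\beta^2+\beta')$. Up to time $\tau$, the law $\bP^\beta_c$ has density $e^{\xi\gamma/2-\ell(V_\beta)}$ with respect to $\bP^0_c$. Under $\bP_c^\beta$, the sign $\xi$ is independent of $\ell$, and $\bP_c^\beta(\xi=1)=e^\gamma\bP_c^\beta(\xi=-1)$.
\end{lemma}

\begin{proof}
The first assertion follows from the formulas of Girsanov and It\^o, and it reduces the second to the case $\beta=0$. Let $V\geq0$ be smooth and periodic, and let $S(a,\cdot)$ solve $u''=2Vu$ with $u(a)=0$ and $u'(a)=1$. Constancy of the Wronskian gives $S(a,a')=-S(a',a)$. By the Feynman--Kac formula,
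\[
\bE^0_c[e^{-\ell(V)};\xi=1]=\frac{S(c-1,c)}{S(c-1,c+1)},\qquad
\bE^0_c[e^{-\ell(V)};\xi=-1]=\frac{S(c,c+1)}{S(c-1,c+1)}.
\]
The numerators agree by periodicity, and Laplace functionals determine the law of $\ell$.
\end{proof}

Since $\beta$ also has period $k$, the lemma holds equally for the exit from $(c-k,c+k)$, with $k\gamma$ in place of $\gamma$ and the occupation measure taken modulo $k$.

By a \emph{path} we mean a bounded measurable function $w:[0,t]\to\R$. We write $w_n\to w$ if the $w_n$ are uniformly bounded, their durations $t_n$ tend to $t$, and $\int_0^{t_n\wedge t}|w_n-w|\,ds\to0$. The occupation measure of $w$ modulo 1 is weakly continuous for this convergence.

Using a partition of unity, write $A_r=\frac12\sum_{i=1}^Ne_i(r)^2+e_0(r)$, where the $e_i(r)$ are vector fields on $\Sigma$ that are smooth in $(r,y)$. Given a path $w$, let $Z^w$ solve
\begin{equation}\label{driven}
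dZ_s=\sum_{i=1}^Ne_i(w_s,Z_s)\circ dW^i_s+e_0(w_s,Z_s)ds,\qquad Z_0=y,
\end{equation}
understood in its It\^o form. For $\lambda>0$ and $f\in C(\Sigma)$ set
\[
U_\lambda[w]f(y)=E\Big[f(Z^w_t)\exp\Big(-\lambda\int_0^t\rho(w_s,Z^w_s)ds\Big)\Big].
\]
Gronwall's inequality, applied after embedding $\Sigma$ in a Euclidean space, shows that $U_\lambda[w]f(y)$ is continuous in $(w,y)$. Concatenation of paths corresponds to composition of operators. In particular, if $w$ stays at $r_1,\dots,r_n$ in turn for the times $t_1,\dots,t_n$, then
\begin{equation}\label{product}
U_\lambda[w]f=e^{t_1Q_\lambda(r_1)}\cdots e^{t_nQ_\lambda(r_n)}f.
\end{equation}
We abbreviate $U_\lambda[B|_{[0,\tau]}]$ to $U_\lambda[B]$.

\begin{lemma}\label{rep}
Suppose that $\theta$ has a scale function and $X_0=(c,y)$. Let $(B,Z)$ be the process $X$ run with the clock $\langle\Theta\rangle$. Then $B$ has law $\bP^\beta_c$, and given $B$, the process $Z$ has the law of $Z^B$. For bounded measurable $G$,
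\begin{equation}\label{key}
E_{(c,y)}\big[G(\ell)e^{-\lambda T}f(Y_T);\xi=\pm1\big]
=e^{\pm\gamma/2}\,\bE^0_c\big[G(\ell)e^{-\ell(V_\beta)}U_\lambda[B]f(y);\xi=\pm1\big].
\end{equation}
\end{lemma}

\begin{proof}
The process $(B,Z)$ has generator $\rho L$. It can therefore be realized by first solving the equation for $B$, and then solving \eqref{driven} with $w=B$ and with noises $W^i$ independent of $B$. The variables $\xi$ and $\ell$ of $X$ are those of $B$. Also $T=\int_0^\tau\rho(B_s,Z_s)ds$ and $Y_T=Z_\tau$. Conditioning on $B$ and applying Lemma \ref{circle} gives \eqref{key}.
\end{proof}

\section{Cycle symmetry for diffusion processes on manifolds}
\begin{definition}
The family $Q_\lambda$ is \emph{exchangeable on} $f\in C(\Sigma)$ if, for all $n$, all $t_j\geq0$ and all $r_j\in\R$, the function \eqref{product} is unchanged when the factors are permuted and when integers are added to the $r_j$.
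\end{definition}

\begin{theorem}\label{main}
In every dimension, the following statements are equivalent.

(i) For every smooth $g:S^1\to\R$, the diffusion generated by $L+g(\theta)\nabla\theta$ has the cycle symmetry.

(ii) There is a constant $\kappa$ such that for every $x$,
\[
P_x\big((T,\ell)\in\cdot\,,\ \xi=1\big)=\kappa P_x\big((T,\ell)\in\cdot\,,\ \xi=-1\big).
\]

(iii) $\theta$ has a scale function, and $Q_\lambda$ is exchangeable on the constant function $1$ for every $\lambda>0$.

\noindent If they hold, then $\kappa=e^\gamma$, and $X$ has the cycle symmetry of every order $k$ with constant $e^{k\gamma}$.
\end{theorem}

When the final transversal position is also recorded, the criterion becomes a system of differential equations for the coefficients.

\begin{theorem}\label{full}
Statement (ii) holds with $(T,\ell,Y_T)$ in place of $(T,\ell)$ if and only if $\theta$ has a scale function and, for all $r,r'\in\R$,
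\begin{equation}\label{commute}
A_{r+1}=A_r,\qquad\rho_{r+1}=\rho_r,\qquad[A_r,A_{r'}]=0,\qquad[A_r,\rho_{r'}]=[A_{r'},\rho_r].
\end{equation}
Here $\rho_r$ acts by multiplication.
\end{theorem}

\begin{example}\label{examples}
(a) Call the angle \emph{autonomous} if both $\rho$ and $\beta$ depend only on $r$, so that $\Theta$ is itself a diffusion. Then $e^{tQ_\lambda(r)}1=e^{-\lambda t\rho(r)}$, and (iii) holds for arbitrary $A_r$.

(b) On $M=S^1\times M_1\times\dots\times M_m$, let $A^j$ be an elliptic diffusion generator on $M_j$, and let
\[
L=\frac{\frac12\partial_r^2+\beta(r)\partial_r+\sum_jh_j(r)A^j}{f_0(r)+\sum_jh_j(r)f_j(y_j)},
\]
where the $h_j$ and the denominator are positive. Then $Q_\lambda(r)=\sum_jh_j(r)(A^j-\lambda f_j)-\lambda f_0(r)$, so \eqref{commute} holds. As soon as some $f_j$ is nonconstant, the angle is not autonomous.
\end{example}

\begin{remark}
Condition \eqref{commute} says that the $Q_\lambda(r)$ form a periodic commuting family for each $\lambda$. This is separation of the angular variable: each common eigenfunction $\phi$ yields solutions $p(r)\phi(y)$ of $Lu=\lambda u$. On the circle, $\Sigma$ is a point and there is nothing to check. The merely continuous coefficients of \cite{GJJ} are covered by Lemma \ref{circle}. Indeed, a change of angle that matches scale functions turns such a diffusion into a time-changed Brownian motion with constant drift, for which $T=\ell(\rho)$.
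\end{remark}

Both theorems will follow from comparing exchangeability on $f$ with the identity
\begin{equation}\label{zero}
\bE^0_c\big[\xi\,G(\ell)\,U_\lambda[B]f(y)\big]=0\qquad\text{for all $(c,y)$ and all bounded measurable $G$}.
\end{equation}
We proceed in three steps. We first deduce \eqref{zero} from exchangeability. We then penalize local times so as to suppress backtracking, and deduce from \eqref{zero} that certain ordered products can be reversed. Finally we move the starting point around the circle to obtain all permutations.

\begin{lemma}\label{rearrange}
Suppose that $Q_\lambda$ is exchangeable on $f$. Let $w$ be a continuous path that spends zero time in $\Z$, and let $w^*$ be the nondecreasing rearrangement of its fractional part. Then $U_\lambda[w]f=U_\lambda[w^*]f$. In particular, $U_\lambda[w]f$ is a function of the occupation measure of $w$ modulo 1, and \eqref{zero} holds.
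\end{lemma}

\begin{proof}
Take step paths $w_n$ of the same duration that converge uniformly to $w$. Their fractional parts converge almost everywhere. Rearrangement is a contraction in $L^1$, so $w_n^*\to w^*$. Exchangeability gives $U_\lambda[w_n]f=U_\lambda[w_n^*]f$, and we pass to the limit. Hence $U_\lambda[B]f(y)$ is almost surely a function of $\ell$. Under $\bP^0_c$, the sign $\xi$ has mean zero and is independent of $\ell$, which gives \eqref{zero}.
\end{proof}

For the converse, fix $c=z_0<z_1<\dots<z_n=c+1$. Extend these points to a grid by $z_{j+n}=z_j+1$, and put $d_j=z_j-z_{j-1}$. Let $\Lambda$ be the total local time of $B$ on the grid up to time $\tau$. It is the sum of the values of the continuous density of $\ell$ at $z_0,\dots,z_{n-1}$, so it is a measurable function of $\ell$.

Let $R_1,\dots,R_n$ be independent three-dimensional Bessel processes started at 0, with $R_j$ run until it hits $d_j$. Let $R^+$ be the concatenation of the paths $z_{j-1}+R_j$ for $j=1,\dots,n$. Let $R^-$ be the concatenation of the paths $z_j-1-R_j$ for $j=n,\dots,1$.

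\begin{lemma}\label{crossing}
For every bounded continuous function $H$ of paths with values in $[c-1,c+1]$,
\[
\lim_{K\to\infty}K^n\,\bE^0_c\big[e^{-K\Lambda}H(B|_{[0,\tau]});\xi=\pm1\big]=E[H(R^\pm)]\prod_{j=1}^n\frac1{2d_j}.
\]
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapter XII]{RY}. Indexed by local time, the excursions of Brownian motion from a point form a Poisson point process. Those reaching height $d$ have intensity $1/(2d)$, and up to the time they reach it they are three-dimensional Bessel processes.

Cut $B$ into steps, each of which runs from a grid point to one of its two neighbors. For a step from $z_j$, put $q_+=1/(2d_{j+1})$, $q_-=1/(2d_j)$ and $q=q_++q_-$. The step consists of two independent parts. The first is made of the excursions that reach neither neighbor, up to an independent exponential local time of rate $q$. The second is a Bessel crossing, which has direction $\pm$ with probability $q_\pm/q$.

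Weighted by $e^{-K\Lambda}$, a step in direction $\pm$ has mass $q_\pm/(q+K)$. After normalization the crossing has the same law as before, while the exponential local time has rate $q+K$. Hence the duration of the first part tends to zero in probability as $K\to\infty$.

By the strong Markov property these masses multiply. Paths with more than $n$ steps thus contribute at most $\|H\|_\infty\sum_{m>n}(C/K)^m=O(K^{-n-1})$, for a constant $C$ depending on the grid. The only remaining step sequences are the two monotone ones. Each has mass asymptotic to $K^{-n}\prod_j(2d_j)^{-1}$, and the corresponding normalized paths converge in law to $R^\pm$.
\end{proof}

\begin{lemma}\label{necessary}
If \eqref{zero} holds, then $Q_\lambda$ is exchangeable on $f$.
\end{lemma}

\begin{proof}
We first show that for $r_1<\dots<r_n<r_1+1$ and $t_j>0$,
\begin{equation}\label{reverse}
e^{t_1Q_\lambda(r_1)}\cdots e^{t_nQ_\lambda(r_n)}f=e^{t_nQ_\lambda(r_n-1)}\cdots e^{t_1Q_\lambda(r_1-1)}f.
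\end{equation}
Choose $c\in(r_n-1,r_1)$ and a grid with $z_{j-1}<r_j<z_j$. Let $\nu=\sum_jt_j\delta_{r_j}$, viewed as a measure on $S^1$. Put $\chi_\epsilon(\ell)=(\epsilon-\operatorname{dist}(\ell,\nu))_+$, where the distance metrizes weak convergence of finite measures. Let $\ell^\pm$ be the occupation measures of $R^\pm$ modulo 1.

Apply \eqref{zero} with $G=e^{-K\Lambda}\chi_\epsilon$. By Lemma \ref{circle}, the same identity holds with $U_\lambda[B]f(y)$ replaced by 1. Lemma \ref{crossing} then gives
\[
E\big[\chi_\epsilon(\ell^+)U_\lambda[R^+]f(y)\big]=E\big[\chi_\epsilon(\ell^-)U_\lambda[R^-]f(y)\big],\qquad E\chi_\epsilon(\ell^+)=E\chi_\epsilon(\ell^-).
\]
The last quantity is positive. Indeed, with positive probability $R_j$ reaches $r_j-z_{j-1}$ within any prescribed short time, then stays in any prescribed neighborhood of that point for time $t_j$, and then reaches $d_j$ within any prescribed short time.

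The arc $(z_{j-1},z_j)$ of $S^1$ is visited by only one piece of $R^\pm$, and neither $\ell^\pm$ nor $\nu$ charges the grid. Consequently, along any sequence of realizations with $\ell^\pm\to\nu$, the paths $R^+$ and $R^-$ converge to the step paths that define the left and right sides of \eqref{reverse}, respectively. Divide the first identity above by the second and let $\epsilon\to0$. Continuity of $U_\lambda$ gives \eqref{reverse}.

We now prove exchangeability by induction on the number $n$ of factors, the case $n=0$ being trivial. By continuity we may assume that the $t_j$ are positive and the $r_j$ are distinct modulo 1. By the induction hypothesis, a permuted and shifted product depends only on its leftmost factor $e^{t_jQ_\lambda(r)}$, where $r\in r_j+\Z$. Denote its value by $\Pi(r)$, for $r$ in the discrete set $\mathcal R=\{r_1,\dots,r_n\}+\Z$. Apply \eqref{reverse} to the $n$ consecutive elements of $\mathcal R$ beginning with $r$, each with its own time $t_j$. The result is $\Pi(r)=\Pi(r')$, where $r'$ is the predecessor of $r$ in $\mathcal R$. Hence $\Pi$ is constant.
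\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{scale}, each of the three statements implies that $\theta$ has a scale function, so we assume this. By Lemma \ref{circle}, the constant in (ii) can only be $e^\gamma$. Since $e^{-\ell(V_\beta)}>0$, formula \eqref{key} and the uniqueness of Laplace transforms show that (ii) is equivalent to \eqref{zero} for $f=1$ and all $\lambda>0$. By Lemmas \ref{rearrange} and \ref{necessary}, this is equivalent to (iii).

Adding $g(\theta)\nabla\theta$ to $L$ replaces $\beta$ by $\beta+g$ and leaves $Q_\lambda$ unchanged. So (iii) implies (ii) for every perturbed generator, and therefore implies (i).

Suppose that (i) holds. Applying Lemma \ref{circle} and \eqref{key} to the perturbed generators, we find
\[
\bE^0_c\big[\xi\,e^{-\ell(V_\alpha)}U_\lambda[B]1(y)\big]=0
\]
for every smooth periodic $\alpha$. Every smooth periodic $V>0$ is of the form $V_\alpha$. To see this, note that the monodromy matrix of $u''=2Vu$ over $[0,1]$ has positive entries. Its Perron eigenvector gives a positive solution with $u(r+1)/u(r)$ constant, and we take $\alpha=u'/u$. Thus the two finite measures $\bE^0_c[U_\lambda[B]1(y);\ \ell\in\cdot\,,\ \xi=\pm1]$ have the same Laplace functional, and so they coincide. This is \eqref{zero} for $f=1$, which proves (ii).

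Finally, assume (iii). By Lemmas \ref{rep} and \ref{rearrange}, $E[e^{-\lambda T^{(k)}}\,|\,B]$ is a function of the occupation measure of $B$ up to its exit from $(c-k,c+k)$, taken modulo 1. By Lemma \ref{circle} with period $k$, the sign $\xi^{(k)}$ is independent of that measure and has odds $e^{k\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
As in the preceding proof, the symmetry with $(T,\ell,Y_T)$ holds if and only if $\theta$ has a scale function and $Q_\lambda$ is exchangeable on every $f\in C(\Sigma)$ for every $\lambda>0$. The latter means that the semigroups $e^{tQ_\lambda(r)}$ are periodic in $r$ and commute. Applying them to smooth functions and differentiating at time zero gives
\[
Q_\lambda(r+1)=Q_\lambda(r),\qquad[Q_\lambda(r),Q_\lambda(r')]=0.
\]
Comparing powers of $\lambda$ shows that these identities are equivalent to \eqref{commute}.

Conversely, let $Q$ and $Q'$ be two commuting transversal operators, and let $f$ be smooth. Then $Q'e^{tQ}f$ solves $\partial_tu=Qu$ with initial value $Q'f$, so $Q'e^{tQ}f=e^{tQ}Q'f$. It follows that $e^{tQ}e^{sQ'}f$ solves $\partial_su=Q'u$ with initial value $e^{tQ}f$. Hence the semigroups commute on smooth functions, and by density on $C(\Sigma)$.
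\end{proof}

\section{Cycle symmetry for diffusion processes on surfaces}
When $\dim M=2$, the fibre $\Sigma$ is a circle and $M$ is a torus or a Klein bottle.

\begin{definition}
The generator has \emph{Liouville form} if, on $\tilde M$,
\[
L=\frac{L_1+L_2}{f_1(r)+f_2(y)},
\]
where $L_1$ and $L_2$ are elliptic diffusion generators in $r$ and $y$, respectively, and both $f_1$ and the coefficients of $L_1$ have period 1.
\end{definition}

\begin{theorem}\label{surface}
Let $\dim M=2$, with an arbitrary smooth drift $b$. The following statements are equivalent.

(i) $X$ has the cycle symmetry of order $k$ for infinitely many $k$.

(ii) The equivalent statements of Theorem \ref{main} hold.

(iii) The angle is autonomous, or $L$ has Liouville form.
\end{theorem}

\begin{theorem}\label{BM}
Let $\dim M=2$ and $L=\frac12\Delta$. Then $X$ has the cycle symmetry if and only if, after a reparametrization of the angle and of the fibre, the metric is
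\[
\big(f_1(r)+f_2(y)\big)(dr^2+dy^2),\qquad f_1(r+1)=f_1(r).
\]
\end{theorem}

The first theorem rests on the following lemma, which holds in every dimension. The uniqueness statement at the start of its proof is a special case of the theory of positive solutions of periodic equations \cite{LP}; we include the short argument.

\begin{lemma}\label{ground}
Suppose that $X$ has the cycle symmetry of order $k$ for infinitely many $k$. Then $\theta$ has a scale function, and for each $\lambda>0$ the operators $Q_\lambda(r)$, $r\in\R$, have a common positive eigenfunction.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{scale}. Fix $\lambda>0$, and call $u$ a solution if $Lu=\lambda u$ on $\tilde M$.

We claim that any two positive solutions $u,v$ that are bounded on $\{r\leq0\}$ are proportional. Let $\sigma_a$ be the hitting time of $\Sigma_a$. On $\{r\leq a\}$ we have $u(x)=E_x[e^{-\lambda\sigma_a}u(X_{\sigma_a});\sigma_a<\infty]$, and likewise for $v$. Thus $u/v$ lies there between its extreme values on $\Sigma_a$. By Harnack's inequality and periodicity, the ratio of these extreme values is at most a constant $C$ independent of $a,u,v$. Letting $a\to\infty$ gives $\sup u/v\leq C\inf u/v$. Put $t=\inf u/v$. If the solution $u-tv\geq0$ were not identically zero, it would be positive, and the same inequality for $u-tv$ and $v$ would give a contradiction. This proves the claim. The same argument applies to solutions bounded on $\{r\geq0\}$.

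Fix $c$ and $x_0\in\Sigma_c$. Let $\sigma$ be the exit time from $\{|r-c|<k\}$, and let $u_k^\pm$ be the function $E_x[e^{-\lambda\sigma};\Theta_\sigma=c\pm k]$ divided by its value at $x_0$. The symmetry of order $k$ gives $u_k^+=u_k^-$ on $\Sigma_c$. By the Harnack and Schauder estimates, along a subsequence of such $k$ these functions converge locally uniformly to positive solutions $u^\pm$ that agree on $\Sigma_c$. By the maximum principle, $u_k^+\leq\max_{\Sigma_c}u_k^+$ for $c-k\leq r\leq c$. So $u^+$ is bounded on $\{r\leq c\}$, and similarly $u^-$ is bounded on $\{r\geq c\}$.

By the claim, $u^\pm$ do not depend on $c$ except through constant factors. Hence $u^+/u^-$ is constant on every leaf, say $u^+=\eta(r)u^-$. The function $\eta$ is not constant, because a bounded solution satisfies $u=e^{-\lambda t}E_\cdot u(X_t)$ and so vanishes. Since both $u^-$ and $\eta u^-$ are solutions,
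\[
\big(\tfrac12\eta''+\beta\eta'\big)u^-+\eta'\partial_ru^-=0.
\]
For fixed $y$ this is a linear equation for $\eta'$, so $\eta'$ has no zero. Therefore $\partial_r\log u^-$ depends only on $r$, and $u^-=p(r)\phi(y)$ with $p,\phi>0$. The equation $Lu^-=\lambda u^-$ now reads $Q_\lambda(r)\phi=-p^{-1}(\frac12p''+\beta p')\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Suppose that $L$ has Liouville form, with $L_1=\frac12a(r)\partial_r^2+a(r)\beta(r)\partial_r$. Then $A_r=L_2/a(r)$ and $\rho=(f_1+f_2)/a$, so \eqref{commute} holds. Together with Example \ref{examples}(a), this shows that (iii) implies (ii). Theorem \ref{main} shows that (ii) implies (i).

Assume (i). For every $r$ and every real $\lambda$, the operator $Q_\lambda(r)$ has a positive eigenfunction, unique up to a factor, and its eigenvalue $-\mu_r(\lambda)$ is algebraically simple by the Krein--Rutman theorem. Normalized at a fixed point of $\Sigma$, this eigenfunction is real analytic in $\lambda$ \cite[Chapter VII]{Ka}. By Lemma \ref{ground} it is independent of $r$ for $\lambda>0$, hence for all $\lambda\in\R$. Call it $\phi_\lambda$.

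Write $A_r=a_r(y)\partial_y^2+b_r(y)\partial_y$ and $v=\phi_\lambda'/\phi_\lambda$. Then
\begin{equation}\label{riccati}
a_r(v'+v^2)+b_rv=\lambda\rho_r-\mu_r(\lambda).
\end{equation}
Fix $r$ and let $|\lambda|\to\infty$. Evaluating \eqref{riccati} at the extrema of $\phi_\lambda$ gives $\min(\lambda\rho_r)\leq\mu_r(\lambda)\leq\max(\lambda\rho_r)$. Evaluating it at a maximum of $|v|$ then gives $\|v\|_\infty=O(|\lambda|^{1/2})$. Next integrate \eqref{riccati} against a smooth probability density $\chi$, integrate the term in $v'$ by parts, and drop the nonnegative term in $v^2$. This yields $\mu_r(\lambda)\leq\lambda\int\chi\rho_r\,dy+O(|\lambda|^{1/2})$. Since $\chi$ is arbitrary,
\begin{equation}\label{limits}
\lim_{\lambda\to+\infty}\frac{\mu_r(\lambda)}\lambda=\min\rho_r,\qquad\lim_{\lambda\to-\infty}\frac{\mu_r(\lambda)}\lambda=\max\rho_r.
\end{equation}
Divide \eqref{riccati} by $\lambda a_r$ and subtract the corresponding equation for $r=0$. The term $v'+v^2$ cancels. Letting $\lambda\to\pm\infty$, we obtain
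\[
\frac{\rho_r-\min\rho_r}{a_r}=\frac{\rho_0-\min\rho_0}{a_0},\qquad\frac{\rho_r-\max\rho_r}{a_r}=\frac{\rho_0-\max\rho_0}{a_0}.
\]
Consequently $(\osc\rho_r)/a_r=(\osc\rho_0)/a_0$, where $\osc=\max-\min$. If $\rho_0$ is constant, then so is every $\rho_r$, and the angle is autonomous. Otherwise
\[
a_r=h(r)a_0,\qquad\rho_r=h(r)\rho_0+f(r),
\]
where $h(r)=\osc\rho_r/\osc\rho_0>0$ and $f(r)=\min\rho_r-h(r)\min\rho_0$. The displayed identities show that $h$ and $f$ are smooth. They have period 1 because $\rho$ is $D$-invariant.

It remains to treat the drift. Subtracting $h(r)$ times \eqref{riccati} for $r=0$ from \eqref{riccati} shows that $(b_r-h(r)b_0)v$ is constant in $y$. The constant is zero, since $v$ vanishes somewhere. Suppose that $b_r\neq h(r)b_0$ on a nonempty open set. On that set $v=0$, and thus $\lambda\rho_0(y)=\mu_0(\lambda)$, for every $\lambda$. By \eqref{limits} this forces $\min\rho_0=\max\rho_0$, a contradiction. Hence $A_r=h(r)A_0$, and
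\[
L=\frac{h^{-1}(\frac12\partial_r^2+\beta\partial_r)+A_0}{f/h+\rho_0}
\]
has Liouville form.
\end{proof}

For Theorem \ref{BM} we combine the first moment of $T$ with one geometric consequence of its behavior at small times. The latter is the next lemma, whose proof is given in Section 6.

\begin{lemma}\label{geodesic}
If Brownian motion on $M$ has the cycle symmetry, then one of the lines $y=y_0$ is a geodesic up to parametrization.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{BM}]
For a metric of the stated form, $L=(\partial_r^2+\partial_y^2)/(2f_1+2f_2)$ has Liouville form, and Theorem \ref{surface} applies.

Conversely, assume the cycle symmetry. By Lemma \ref{scale} there is a harmonic function $s(r)$ with $s'>0$. Its flux $s'(c)\int_{\Sigma_c}|\nabla\theta|$ is independent of $c$, so $s'$ has period 1. We may thus normalize $s$ by $s(0)=0$ and $s(r+1)=s(r)+1$, and take it as the new angle. This changes neither $T$ nor $\xi$. Now $r$ is harmonic, $\beta=0$ and $\gamma=0$.

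The form $*dr$ on the cylinder $\tilde M$ is closed, has no zero, and annihilates $\partial_r$. It is therefore $dy$ for a coordinate $y\in\R/l\Z$ on $\Sigma$, and the metric is $\rho\,(dr^2+dy^2)$. Since $D$ is an isometry, $\psi(y)=\alpha\pm y$ for some $\alpha$. In either case $\rho$ is doubly periodic on $\R^2$ and has a rapidly convergent expansion
\[
\rho(r,y)=\sum_{(\omega,\zeta)}\hat\rho(\omega,\zeta)e^{i(\omega r+\zeta y)}.
\]
If $\psi(y)=\alpha+y$, the frequencies satisfy $\omega+\alpha\zeta\in2\pi\Z$. If $\psi(y)=\alpha-y$, then $D^2(r,y)=(r+2,y)$, and they satisfy $\omega\in\pi\Z$.

The processes $B$ and $Z$ of Lemma \ref{rep} are now independent standard Brownian motions, and $B_{s\wedge\tau}-c$ is the martingale closed by $\xi$. Hence
\[
E_{(c,y)}[\xi T]=E\int_0^\tau(B_s-c)\rho(B_s,Z_s)\,ds.
\]
The Green function of $\frac12\partial_u^2-\frac12\zeta^2$ on $(-1,1)$ with pole at 0 is $\sinh(\zeta(1-|u|))/(\zeta\cosh\zeta)$. Its Fourier transform is $F(\omega,\zeta)/\cosh\zeta$, where
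\[
F(\omega,\zeta)=\frac{2(\cosh\zeta-\cos\omega)}{\omega^2+\zeta^2}=\prod_{n\geq1}\frac{\big(\zeta^2+(\omega+2\pi n)^2\big)\big(\zeta^2+(\omega-2\pi n)^2\big)}{(2\pi n)^4}.
\]
The product is Euler's formula for $|\sinh(z/2)/(z/2)|^2$ at $z=\zeta+i\omega$, and removable singularities are filled in by continuity. We obtain
\begin{equation}\label{moment}
E_{(c,y)}[\xi T]=-i\sum_{(\omega,\zeta)}\hat\rho(\omega,\zeta)\frac{\partial_\omega F(\omega,\zeta)}{\cosh\zeta}e^{i(\omega c+\zeta y)},\qquad\partial_\omega F=\frac{2(\sin\omega-\omega F)}{\omega^2+\zeta^2}.
\end{equation}
The left side vanishes identically by the cycle symmetry.

Call a frequency \emph{mixed} if $\omega\zeta\neq0$ and $\hat\rho(\omega,\zeta)\neq0$. By \eqref{moment}, a mixed frequency satisfies $\sin\omega=\omega F(\omega,\zeta)$. Since $F>0$ for $\zeta\neq0$, it has $\omega\notin\pi\Z$. This excludes mixed frequencies when $\psi(y)=\alpha-y$.

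Suppose that $\psi(y)=\alpha+y$. The product formula shows that $F$ is strictly increasing in $|\zeta|$, so $\omega$ determines $|\zeta|$. Moreover $(\omega,\zeta)$ and $(\omega,-\zeta)$ cannot both be mixed, since that would give $2\omega\in2\pi\Z$. Thus each $\omega$ belongs to at most one mixed frequency. By Lemma \ref{geodesic} and the geodesic equation, $\partial_y\rho(r,y_0)=0$ for all $r$. If $(\omega,\zeta)$ were mixed, the coefficient of $e^{i\omega r}$ in this almost periodic function would be $i\zeta\hat\rho(\omega,\zeta)e^{i\zeta y_0}\neq0$. So there are no mixed frequencies in this case either.

It follows that $\rho=f_1(r)+f_2(y)$, where $f_1$ is the average of $\rho$ over $y$. This average has period 1.
\end{proof}

\begin{example}
On $(\R/\Z)^2$ take $\theta=r$ and the metric $(2+\cos2\pi r\cos2\pi y)(dr^2+dy^2)$. For Brownian motion both directions have probability $1/2$, but \eqref{moment} gives
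\[
E_{(c,y)}[\xi T]=-\frac{1-\operatorname{sech}2\pi}{8\pi^3}\sin(2\pi c)\cos(2\pi y).
\]
So even the mean durations of forward and backward cycles differ for a typical starting point.
\end{example}

\begin{remark}\label{open}
Two questions are not settled here. One is whether the symmetry of order 1 for a single generator implies the statements of Theorem \ref{main}; we have proved this for Brownian motion on surfaces. The other is whether the symmetry of all orders implies them when $\dim M\geq3$; in that case we have only the necessary condition of Lemma \ref{ground}.
\end{remark}

\section{Random walk representation and fluctuation theorems}
Put $T_0=0$ and $T_n=\inf\{t\geq T_{n-1}:|\Theta_t-\Theta_{T_{n-1}}|=1\}$, and let $\xi_n=\Theta_{T_n}-\Theta_{T_{n-1}}$. On the circle, the signs $\xi_n$ are the steps of a random walk that is independent of the times $T_n$ \cite[Theorem 4.4]{GJJ}.

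\begin{definition}
We say that $X$ has a \emph{random walk representation} if, under every $P_x$, the $\xi_n$ are i.i.d.\ with a law that does not depend on $x$, and the sequences $(\xi_n)$ and $(T_n)$ are independent.
\end{definition}

Unlike on the circle, the times $T_n-T_{n-1}$ need not be independent of each other.

\begin{theorem}\label{walk}
(i) Under the conditions of Theorem \ref{main}, and for any initial distribution, the $\xi_n$ are i.i.d.\ with odds $e^\gamma$, and $(\xi_1,\dots,\xi_n)$ is independent of $T_n$ for each $n$.

(ii) Under the conditions of Theorem \ref{full}, or if the angle is autonomous, $X$ has a random walk representation.

(iii) If $\dim M=2$, then $X$ has a random walk representation if and only if the angle is autonomous or $L$ has Liouville form.
\end{theorem}

\begin{proof}
It suffices to consider a starting point $(c,y)$. Let $w_j$ be the piece of $B$ that corresponds to $[T_{j-1},T_j]$, and let $\ell_j$ be its occupation measure modulo 1. By periodicity and the strong Markov property, the pairs $(\xi_j,\ell_j)$ are i.i.d. By Lemma \ref{circle}, the sequences $(\xi_j)$ and $(\ell_j)$ are independent. In case (i), Lemmas \ref{rep} and \ref{rearrange} show that $E[e^{-\lambda T_n}\,|\,B]$ is a function of $\ell_1+\dots+\ell_n$, which proves the assertion.

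For (ii), we have
\[
E\Big[\prod_{j=1}^ne^{-\lambda_j(T_j-T_{j-1})}\,\Big|\,B\Big]=U_{\lambda_1}[w_1]\cdots U_{\lambda_n}[w_n]1(y).
\]
Under \eqref{commute}, each operator $U_{\lambda_j}[w_j]$ is a function of $\ell_j$ by Lemma \ref{rearrange}. For an autonomous angle, $T_j-T_{j-1}=\ell_j(\rho)$. In both cases the required independence follows.

Sufficiency in (iii) follows from (ii). For necessity, note that $T^{(k)}=T_m$, where $m$ is the exit time from $(-k,k)$ of the walk with steps $\xi_n$. Changing all signs maps the walks that exit at $-k$ onto those that exit at $k$. It preserves their length and multiplies their probability by $(p/(1-p))^k$, where $p=P_x(\xi=1)$. Thus $X$ has the cycle symmetry of every order, and Theorem \ref{surface} applies.
\end{proof}

Let $N_t^+$ and $N_t^-$ count the forward and backward cycles formed up to time $t$. The next result extends to manifolds the transient and integral FTs of \cite[Section 6]{GJJ}.

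\begin{corollary}
Under the conditions of Theorem \ref{main}, for any initial distribution, any $t\geq0$ and all integers $m,n\geq0$,
\[
P(N^+_t=n,\ N^-_t=m)=e^{\gamma(n-m)}P(N^+_t=m,\ N^-_t=n),\qquad Ee^{-\gamma(N^+_t-N^-_t)}=1.
\]
\end{corollary}

\begin{proof}
Let $j=n+m$, and let $\mathcal A$ be an event determined by $\xi_1,\dots,\xi_j$. By Theorem \ref{walk}(i), applied for $j$ and for $j+1$,
\[
P(\mathcal A,\ N_t^++N_t^-=j)=P(\mathcal A,\ T_j\leq t)-P(\mathcal A,\ T_{j+1}\leq t)=P(\mathcal A)P(N_t^++N_t^-=j).
\]
So, given the total number of cycles, $N^+_t$ is binomial with odds $e^\gamma$. This gives the first identity. Multiplying it by $e^{-\gamma(n-m)}$ and summing over $m$ and $n$ gives the second.
\end{proof}

\section{Appendix}
We prove Lemma \ref{geodesic}. The idea of extracting geometry from an overdetermined heat problem through small-time asymptotics appears in the work of Magnanini and Sakaguchi \cite{MS}.

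\begin{proof}[Proof of Lemma \ref{geodesic}]
Let $d$ be the Riemannian distance on $\tilde M$, and put $\delta(c)=d(\Sigma_c,\Sigma_{c+1})$. This function has period 1. A shortest path between these two leaves is a geodesic that is orthogonal to both, and its interior lies strictly between them.

We use the small-time large deviation principle \cite{Va}: as $u\to0$, the paths $(X_{us})_{0\leq s\leq1}$ satisfy a large deviation principle with speed $1/u$ whose rate function is the energy $\frac12\int_0^1|\dot w|^2ds$. Let $x\in\Sigma_c$ satisfy $d(x,\Sigma_{c-1})=\delta(c)$. Apply the lower bound to the open set of paths with $\min r<c-1$ and $\max r<c+1$, and the upper bound to the closed set of paths that meet $\Sigma_{c+1}$. This gives
\begin{align*}
\liminf_{u\to0}2u\log P_x(T\leq u,\ \xi=-1)&\geq-\delta(c)^2,\\
\limsup_{u\to0}2u\log P_x(T\leq u,\ \xi=1)&\leq-d(x,\Sigma_{c+1})^2.
\end{align*}
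The cycle symmetry therefore forces $d(x,\Sigma_{c+1})=\delta(c)$.

It follows that shortest paths across successive slabs can be joined end to end. For each $c$ we obtain a unit-speed curve $\Gamma_c$ with $\Gamma_c(n\delta(c))\in\Sigma_{c+n}$ for all $n\geq0$. Let $c'\in[c,c+1]$. By time $(n+1)\delta(c)$ this curve has crossed $n$ successive slabs bounded by the leaves $\Sigma_{c'+j}$, so $n\delta(c')\leq(n+1)\delta(c)$. Letting $n\to\infty$ shows that $\delta(c)$ is a constant $\delta$.

For $c\geq0$, let $t(c)$ be the first time at which $\Gamma_0$ meets $\Sigma_c$. Then $t(c+1)\geq t(c)+\delta$ and $t(c)\leq(c+1)\delta$. Hence, for every $c\in\R$, the numbers $t(c+n)-n\delta$ increase to a finite limit $t^*(c)$, and $t^*(c+1)=t^*(c)+\delta$. By the Arzel\`a--Ascoli theorem, a subsequence of the curves $D^{-n}\Gamma_0(n\delta+\cdot)$ converges locally uniformly to a 1-Lipschitz curve $\Gamma:\R\to\tilde M$. It satisfies $\Gamma(t^*(c))\in\Sigma_c$ for every $c$.

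Thus, for every $c$, the restriction of $\Gamma$ to $[t^*(c),t^*(c)+\delta]$ is a shortest path from $\Sigma_c$ to $\Sigma_{c+1}$. Successive pieces meet their common leaf orthogonally, so $\Gamma$ is a geodesic. Considering the slabs bounded by the leaves $\Sigma_{c+j}$, $j\in\Z$, we see that $\Gamma$ meets $\Sigma_c$ only at time $t^*(c)$, and does so orthogonally. Since $c$ is arbitrary, $\Gamma$ is everywhere orthogonal to the leaves. It therefore traces a line $y=y_0$.
\end{proof}

\end{document}
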